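\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newcommand\ex{\mathrm{ex}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\cG{{\mathcal G}}
\newcommand\Z{{\mathbb Z}}

\title{Blow-ups and transcendental densities\\ in generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. We ask whether the extremal graphs have a finite description. For every bipartite $H$ and every $r\ge2$, we show that all the extremal graphs for $\ex(n,H,K_{r+1})$ are blow-ups of graphs of bounded order. For general $H$ this fails even asymptotically: for every $r\ge2$ we construct a connected graph $H$ such that the limit of $\ex(n,H,K_{r+1})/n^{|V(H)|}$ is transcendental.
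\end{abstract}

\section{Introduction}

When we count edges, the extremal graphs have essentially one shape. By Tur\'an's theorem \cite{T}, the balanced complete $r$-partite graph $T(n,r)$ has the most edges among $n$-vertex $K_{r+1}$-free graphs. By the Erd\H os-Stone-Simonovits theorem \cite{ESi,ESt}, it is asymptotically optimal for every forbidden graph of chromatic number $r+1\ge3$.

The generalized Tur\'an number $\ex(n,H,F)$ is the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices, and the graphs attaining it are called \textit{extremal}. Its general theory began with Alon and Shikhelman \cite{AS}, see \cite{GP} for a survey. We write
\[\pi(H,F)=\lim_{n\to\infty}\ex(n,H,F)/n^{|V(H)|}.\]
The limit exists by averaging. A \textit{blow-up} of a graph is obtained by replacing its vertices with independent sets and its edges with complete bipartite graphs.

In the solved cases with $\pi(H,F)>0$ that we know of, blow-ups of a fixed graph are asymptotically extremal. Zykov \cite{Z} showed that $T(n,r)$ is extremal for $\ex(n,K_k,K_{r+1})$. Gy\H ori,  Pach and Simonovits \cite{GPS} showed that a blow-up of $K_r$ is extremal when $H$ is complete multipartite. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW} proved that $T(n,r)$ is extremal for every $H$ if $r$ is large, and Zhao, Kang and Wang \cite{ZKW} proved that $r\ge C|V(H)|$ suffices. Gerbner \cite{G} looked for extremal graphs for an arbitrary $F$. For non-bipartite $F$ he counted large blow-ups of a clique, and his graphs differ from a Tur\'an graph at boundedly many vertices. Blow-ups of $C_5$ are asymptotically extremal in the pentagon problem of Erd\H os \cite{Gr,HHKNR}.

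Lidick\'y and Murphy \cite{LM} conjectured that a blow-up of $K_r$ is extremal for $\ex(n,H,K_{r+1})$ whenever $\chi(H)\le r$. Grzesik, Gy\H ori, Salia and Tompkins \cite{GGST} disproved this, already for bipartite $H$ and $r=2$. This leaves the question whether blow-ups of \textit{some} finite graph are always optimal. We show that the answer is yes for bipartite $H$, and no in general.

\begin{thm}\label{finite}
Let $r\ge2$ and let $H$ be a $K_{r+1}$-free graph that has a bipartite component with at least one edge. Then there is an $m$ such that for every $n\ge|V(H)|$, every extremal graph for $\ex(n,H,K_{r+1})$ is a blow-up of a graph on at most $m$ vertices.
\end{thm}

This is an exact result, and for $r=2$ it covers the whole range of the conjecture of Lidick\'y and Murphy. The same proof gives an asymptotic statement for every non-bipartite $F$. It applies, for example, to every forest $H$ with an edge.

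\begin{thm}\label{forest}
Assume that no blow-up of $H$ contains $F$, and that $H$ has a bipartite component containing a cut edge. Then there is a graph whose blow-ups are all $F$-free and include, for every $n$, an $n$-vertex graph with $(1-o(1))\ex(n,H,F)$ copies of $H$.
\end{thm}

If blow-ups of a fixed graph are asymptotically extremal, then $\pi(H,F)$ is the maximum of a polynomial with rational coefficients on a simplex. By the Tarski-Seidenberg theorem it is then algebraic. Thus the next theorem rules out any such description in general, even for triangle-free graphs.

\begin{thm}\label{trans}
For every $r\ge2$ there is a connected graph $H$ such that $\pi(H,K_{r+1})$ is transcendental.
\end{thm}

The proof of the first two theorems rests on Zykov's symmetrization, applied to two pairs of vertices at once. For Theorem \ref{trans} we force the structure of the host graph by counting a large blow-up. This idea appears in \cite{G}, and for induced copies in the work of Hatami, Hirst and Norine \cite{HHN}. The structure we force is an iterated blow-up. Such constructions are familiar from inducibility and hypergraph Tur\'an problems, see Pikhurko \cite{P}. In ours, each level of the iteration solves a different optimization problem, and the sum of the optima involves a value of an Eisenstein series.

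\section{Proofs}

An \textit{embedding} is an injective homomorphism. Let $\cG(F)$ be the class of graphs that admit no homomorphism from $F$. It is closed under taking subgraphs and blow-ups, and $\cG(K_{r+1})$ is the class of $K_{r+1}$-free graphs.

We will use three known results. The first is a standard form of the removal lemma \cite{EFR}. It follows by applying that lemma to each homomorphic image of $F$, since a positive density of such an image would give a positive density of its blow-ups.

\begin{lemma}\label{removal}
If there are $o(n^{|V(F)|})$ homomorphisms from $F$ to an $n$-vertex graph, then we can delete $o(n^2)$ of its edges to obtain a member of $\cG(F)$.
\end{lemma}

The second is the weak regularity lemma of Frieze and Kannan \cite{FK} together with its counting lemma, see \cite{L}. Here $d(X,Y)$ is the proportion of adjacent pairs in $X\times Y$.

\begin{lemma}\label{weak}
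For every $f$ and $\xi>0$ there is an $M$ such that every $n$-vertex graph $G$ has a partition into at most $M$ parts $V_i$ with the following property. If $J$ has at most $f$ vertices and $X_v\subseteq V(G)$ for $v\in V(J)$, then the number of homomorphisms $J\to G$ that map each $v$ into $X_v$ is within $\xi n^{|V(J)|}$ of
\[\sum_{\iota}\prod_{v\in V(J)}|X_v\cap V_{\iota(v)}|\prod_{uv\in E(J)}d(V_{\iota(u)},V_{\iota(v)}),\]
where $\iota$ runs over the assignments of parts to the vertices of $J$.
\end{lemma}

The third is a special case of Nesterenko's theorem on Eisenstein series.

\begin{thm}[Nesterenko \cite{N}]\label{nest}
If $q$ is algebraic and $0<|q|<1$, then $E_2(q)=1-24\sum_{n\ge1}q^n/(1-q^n)^2$ is transcendental.
\end{thm}

We also need the following well-known fact. It suffices to check it for complete bipartite $B$, where it follows from two applications of Jensen's inequality.

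\begin{prop}\label{dense}
Let $B$ be a bipartite graph. If $X\times Y$ contains $\Omega(n^2)$ adjacent pairs of an $n$-vertex graph, then $\Omega(n^{|V(B)|})$ embeddings map the first class of $B$ into $X$ and the second into $Y$.
\end{prop}

We prove Theorems \ref{finite} and \ref{forest} together, in the following form.

\begin{prop}\label{both}
Let $H\in\cG(F)$ have a bipartite component $B$ with an edge. Assume that $F=K_{r+1}$ or that $B$ has a cut edge. If $G$ has the most copies of $H$ among the members of $\cG(F)$ on $n\ge|V(H)|$ vertices, then the number of distinct neighborhoods in $G$ is bounded in terms of $H$ and $F$.
\end{prop}

Theorem \ref{finite} is the case $F=K_{r+1}$. For Theorem \ref{forest}, Lemma \ref{removal} shows that these graphs $G$ have $(1-o(1))\ex(n,H,F)$ copies of $H$. Infinitely many of them are blow-ups of the same member of $\cG(F)$, and along a subsequence the proportions of the classes converge. We use the limiting proportions for every $n$.

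\begin{proof}[Proof of Proposition \ref{both}]
We may assume that $H$ has no isolated vertices. Let $h=|V(H)|$ and $f=|V(F)|$. Assume that there is a sequence of such graphs $G$ in which the number of neighborhoods tends to infinity. Asymptotic notation refers to this sequence, and we pass to subsequences freely. The largest number of embeddings of $H$ into an $n$-vertex member of $\cG(F)$ is $(\lambda+o(1))n^h$ for some $\lambda>0$. In particular, $H-B$ has $\Omega(n^{h-|V(B)|})$ embeddings into $G$.

For $U\subseteq V(G)$, add a new vertex with neighborhood $U$, and let $R(U)$ be the number of embeddings of $H$ that use it. Changing $U$ by one vertex changes $R(U)$ by $O(n^{h-2})$. We can replace any vertex of $G$ with a non-adjacent twin of any other vertex without leaving $\cG(F)$. By extremality, the numbers of embeddings through any two vertices differ by $O(n^{h-2})$. Hence
\[R(N(x))=(h\lambda+o(1))n^{h-1}\quad\text{for every }x\in V(G).\]
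As $R(\emptyset)=0$, the minimum degree of $G$ is $\Omega(n)$. Let $G^U$ be obtained from $G$ by adding $n$ independent vertices, each with neighborhood $U$.

\begin{clm}\label{maxi}
For every $\varepsilon>0$ there is an $\eta>0$ such that the following holds for large $n$. If there are at most $\eta n^f$ homomorphisms $F\to G^U$ and $|N(x)\setminus U|\le\eta n$, then $|U\setminus N(x)|\le\varepsilon n$.
\end{clm}

\begin{proof}[Proof of Claim]
Otherwise there are counterexamples with $\varepsilon$ fixed and $\eta=o(1)$. By the minimum degree, Proposition \ref{dense} applies to $U\setminus N(x)$ and $V(G)$. Mapping a vertex of $B$ to the new vertex, we obtain $R(U\setminus N(x))=\Omega(n^{h-1})$. Thus for some $c>0$,
\[R(U)\ge R(U\cap N(x))+R(U\setminus N(x))\ge(h\lambda+c)n^{h-1}.\]
Keep only $\lfloor\delta n\rfloor$ of the new vertices of $G^U$. The resulting graph has at least $(\lambda+\delta(h\lambda+c)-o(1))n^h$ embeddings of $H$. By Lemma \ref{removal} it has at most $(\lambda(1+\delta)^h+o(1))n^h$. This is a contradiction for small $\delta$.
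\end{proof}

\begin{clm}\label{clusters}
For every $\varepsilon>0$ we can partition $V(G)$ into a bounded number of clusters such that $|N(x)\triangle N(x')|\le4\varepsilon n$ whenever $x$ and $x'$ are in the same cluster.
\end{clm}

\begin{proof}[Proof of Claim]
Take $\eta\le\varepsilon$ from Claim \ref{maxi} and apply Lemma \ref{weak} with $\xi$ small compared to $\eta$. Given $x$, let $U$ be the union of the parts with $|N(x)\cap V_i|\ge\eta|V_i|$. Then $|N(x)\setminus U|\le\eta n$.

Let $I$ be an independent set of $F$. No homomorphism $F-I\to G$ maps $N_F(I)$ into $N(x)$, since we could extend it by mapping $I$ to $x$. Hence the corresponding sum in Lemma \ref{weak} is at most $\xi n^{f-|I|}$. Replacing $N(x)$ by $U$ multiplies this sum by at most $\eta^{-f}$. Therefore, there are at most $2^f(1+\eta^{-f})\xi n^f\le\eta n^f$ homomorphisms $F\to G^U$, and Claim \ref{maxi} gives $|N(x)\triangle U|\le2\varepsilon n$. We group the vertices by their sets $U$, which gives at most $2^M$ clusters.
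\end{proof}

\begin{clm}\label{edge}
There is a $c>0$ such that every edge of $G$ is used by at least $cn^{h-2}$ embeddings of $H$.
\end{clm}

\begin{proof}[Proof of Claim]
Assume that $xy$ is used by $o(n^{h-2})$ embeddings. If $uv$ is a cut edge of $B$, we map it to $xy$ and embed the two sides of the cut separately. For this we apply Proposition \ref{dense} to $N(x),V(G)$ and to $N(y),V(G)$. This gives a contradiction.

Now let $F=K_{r+1}$. We can map an edge $uv$ of $B$ to $xy$, the rest of the class of $v$ into $N(x)$, and the rest of the class of $u$ into $N(y)$. Hence $N(x)\times N(y)$ contains $o(n^2)$ adjacent pairs. Both neighborhoods are $K_r$-free, so $U=N(x)\cup N(y)$ spans $o(n^r)$ copies of $K_r$. By Claim \ref{maxi}, both $N(x)$ and $N(y)$ miss only $o(n)$ vertices of $U$. This is impossible for $r=2$, as they are disjoint.

If $r\ge3$, it shows that $U$ spans $o(n^2)$ edges. Pick $z\in U$ with $o(n)$ neighbors in $U$. If $N(z)$ spans $o(n^2)$ edges, let $U'=N(z)$. Otherwise let $U'=N(z)\cap N(z')$ for a neighbor $z'$ of $z$ with $|U'|=\Omega(n)$. In both cases $U'$ spans $o(n^{r-1})$ copies of $K_{r-1}$, so $U\cup U'$ spans $o(n^r)$ copies of $K_r$. As $|U'\setminus N(x)|=\Omega(n)$, this contradicts Claim \ref{maxi}.
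\end{proof}

We fix $\varepsilon$ small compared to $c$ and $1/h$, and take the clusters of Claim \ref{clusters}. Let $a(x,y)$ be $1$ if $xy$ is an edge and $0$ otherwise.

\begin{clm}\label{four}
Let $x_1,x_2,y_1,y_2$ be distinct, and assume that each of $\{x_1,x_2\}$ and $\{y_1,y_2\}$ is a non-adjacent pair inside a cluster. Then
\[\Delta:=a(x_1,y_1)+a(x_2,y_2)-a(x_1,y_2)-a(x_2,y_1)=0.\]
\end{clm}

\begin{proof}[Proof of Claim]
Otherwise we may assume $\Delta\ge1$, by exchanging $y_1$ and $y_2$. For $i=1,2$, we obtain $G_i\in\cG(F)$ by replacing $x_{3-i}$ with a twin of $x_i$ and $y_{3-i}$ with a twin of $y_i$. We compare the number of embeddings of $H$ into $G$ with the average for $G_1$ and $G_2$. The embeddings that use at most one of the four vertices contribute exactly the same. Those that use at least three contribute $O(n^{h-3})$.

Consider the embeddings that use exactly two. With an error of $O(\varepsilon n^{h-2})$, we may pretend in all three graphs that, outside the four vertices, both vertices of the first pair have the neighbors of $x_1$ and both vertices of the second pair have the neighbors of $y_1$. Then the graphs differ only in the edges between the two pairs. Each such edge adds the same number $w$ of embeddings, and $w\ge(c-O(\varepsilon)-o(1))n^{h-2}$ by Claim \ref{edge}. There are $4a(x_i,y_i)$ such edges in $G_i$, so on average there are $\Delta$ more than in $G$. The implied constants depend only on $h$. Thus $G_1$ or $G_2$ has more copies of $H$ than $G$, a contradiction.
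\end{proof}

We split each cluster into \textit{pieces}, the components of the complement of the graph it spans. As $G$ is $K_f$-free, a cluster has fewer than $f$ pieces. Let $C$ and $C'$ be distinct pieces. Summing Claim \ref{four} along paths of non-edges, we see that $\Delta=0$ for all $x_1,x_2\in C$ and $y_1,y_2\in C'$. So any two rows of the adjacency matrix between $C$ and $C'$ differ by a constant. Hence the vertices of $C$ have at most two distinct neighborhoods in $C'$.

Claim \ref{four} also shows that $G[C]$ has no induced $P_4$, $2K_2$ or $K_2\cup2K_1$. Assume that it has an edge. Its complement is connected and it has no induced $P_4$, so it is disconnected by Seinsche's theorem \cite{Se}. Exactly one vertex lies outside the component of the edge. That component then has no induced $K_2\cup K_1$, so it is complete multipartite. Hence there are at most $f$ distinct neighborhoods in $G[C]$. The number of pieces is bounded, so the number of neighborhoods in $G$ is bounded, a contradiction.
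\end{proof}

We turn to Theorem \ref{trans}. We will reduce it to a problem on labeled graphs, and then solve one such problem exactly.

In a \textit{labeled graph} every vertex has a label from a fixed finite set, and all maps are required to preserve labels. A \textit{host} is a labeled graph $G$ with non-negative vertex weights $\mu$ that sum to $1$ on each label. We write
\[t(P,G)=\sum_{\varphi}\prod_{v\in V(P)}\mu(\varphi(v)),\]
where $\varphi$ runs over the homomorphisms $P\to G$. Let $\rho(P)$ be the supremum of $t(P,G)$ over triangle-free hosts. Ordinary graphs are labeled graphs with one label. For them, taking blow-ups shows that the supremum of $t(H,G)$ over $K_{r+1}$-free hosts is $|\Aut(H)|\,\pi(H,K_{r+1})$.

Fix $r$ and a labeled graph $S$. A \textit{typing} of $G$ is a map $\tau:V(G)\to V(S)$ such that $|K|+|Q|\le r$ whenever $K$ is a clique of $G$ and $Q$ is a (possibly empty) clique of $S$ in the common neighborhood of $\tau(K)$. We call $\tau(x)$ the \textit{type} of $x$. We say that $S$ is a \textit{frame} if each label $\ell$ occurs $m_\ell\ge3$ times and the following hold.
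\begin{itemize}
\item[(F1)] If $u\ne v$ have the same label, then $N(u)\cup N(v)$ contains a $K_r$.
\item[(F2)] If $\tau$ is a typing of a graph $G$ and $\varphi:S\to G$ is a homomorphism, then $\tau\varphi$ is an automorphism of $S$ or is constant on each label.
\end{itemize}

Let $S[a]$ be the blow-up of $S$ with classes of order $a$. It is covered by $a$ disjoint copies of $S$, and we identify the first of these with $S$. Two maps of the kind described in (F2) cannot differ at exactly one vertex. Therefore, under a homomorphism from $S[a]$ to a graph with a typing, all the vertices of a class receive the same type. We write $\omega=\prod_\ell m_\ell^{-m_\ell}$.

\begin{lemma}\label{typing}
Let $S$ be a frame, let $k,\kappa,\delta>0$ be fixed, and let $a$ be large enough. Let $\Phi$ be a convex combination of functions $t(P_j,\cdot)$, where the graphs $P_j$ have the same labeled vertex set and each contains $S[a]$ and at most $k$ further vertices. Let $G$ be a $K_{r+1}$-free host whose weights are positive and maximize $\Phi$ for this graph. If $\Phi(G)\ge\kappa\omega^a$, then $G$ has a typing in which every type with label $\ell$ has total weight within $\delta$ of $1/m_\ell$.
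\end{lemma}

\begin{proof}
Here $o(1)$ refers to $a\to\infty$. For a homomorphism $\varphi:S\to G$, let $C_v(\varphi)$ be the set of vertices that have the label of $v$ and are adjacent to all of $\varphi(N(v))$. These sets are disjoint by (F1). Let $q(\varphi)$ be the total weight of the homomorphisms that map each $v$ into $C_v(\varphi)$. Then $q(\varphi)\le\prod_v\mu(C_v(\varphi))\le\omega$. The extensions of $\varphi$ to $S[a]$ have weight at most $q(\varphi)^{a-1}$.

Let $x$ have label $\ell$. The polynomial $\Phi$ is homogeneous of some degree $p_\ell\ge a$ in the weights of this label, so optimality gives $\partial\Phi/\partial\mu(x)=p_\ell\Phi(G)$. Splitting the derivative according to the vertex that is mapped to $x$, we obtain
\[p_\ell\kappa\omega^a\le k\omega^{a-1}+p_\ell\max_\varphi q(\varphi)^{a-1},\]
where $\varphi$ runs over the homomorphisms whose image contains $x$. Hence every vertex is in the image of some $\varphi$ with $q(\varphi)=(1-o(1))\omega$. We call such a $\varphi$ \textit{good}. For good $\varphi$, each $C_v(\varphi)$ has weight $1/m_\ell+o(1)$, where $\ell$ is the label of $v$. Moreover, if we pick $\chi(v)\in C_v(\varphi)$ independently and proportionally to the weights, then $\chi$ is a homomorphism with probability $1-o(1)$.

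Fix a good $\varphi_0$, and let $D_v=C_v(\varphi_0)$ and $D=\bigcup_vD_v$. The map $\tau_0$ that sends $D_v$ to $v$ is a typing of $G[D]$, since $K\cup\varphi_0(Q)$ is a clique for $K$ and $Q$ as in the definition. Now let $\varphi$ be any good homomorphism. With probability $1-o(1)$ the random map $\chi$ is a homomorphism into $G[D]$, and so is the map obtained by resampling one value $\chi(v)$. By (F2), the two values then have the same type. Thus for each $v$, some type $g(v)$ has probability $1-o(1)$, and $g$ is of the kind described in (F2). The sets $C_v(\varphi)$ cover almost all the weight, so $g$ is onto and hence an automorphism. It follows that $\mu(C_v(\varphi)\triangle D_{g(v)})=o(1)$.

Therefore, for every vertex $x$ we can choose $\tau(x)$ such that $x$ is adjacent to all but $o(1)$ of the weight of $D_w$ for every $w\in N(\tau(x))$. Indeed, if $x=\varphi(v)$, we can take $g(v)$. Apart from vertices of total weight $o(1)$, we can and do take $\tau(x)=\tau_0(x)$, so the types have the required weights. Finally, let $K$ and $Q$ be as in the definition of a typing. Random vertices of the sets $D_w$ with $w\in Q$ form a clique with $K$ with probability $1-o(1)$. Thus $|K|+|Q|\le r$.
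\end{proof}

For a labeled graph $P$, let $\Gamma(P)$ be the graph on the labels in which two labels are adjacent if some edge of $P$ joins them.

\begin{prop}\label{reduce}
Let $r\ge2$. If $\Gamma(P)$ is loopless and $K_4$-free and $\rho(P)>0$, then there is a connected graph $H$ such that $\pi(H,K_{r+1})$ is a positive rational multiple of $\rho(P)$.
\end{prop}

\begin{proof}
Let $\Gamma=\Gamma(P)$ have $k$ vertices and $e$ edges, and let $d$ be large. We first define a graph $S_1$. Take a matching with $d$ edges, whose edges we call \textit{coordinates} and whose vertices we call \textit{literals}. For each of the $2^d$ choices of one literal from every coordinate, add a vertex, called a \textit{point}, adjacent to the chosen literals. Join two points if they have no common literal.

For a non-empty independent set $\Lambda$ of literals, let $I(\Lambda)$ consist of $\Lambda$ and the points with no neighbor in $\Lambda$. This is a maximal independent set of $S_1$. The neighborhoods in $S_1$ are exactly the sets $I(\Lambda)$ with $|\Lambda|=1$ or $|\Lambda|=d$.

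We assign a set $\Lambda_i$ of literals to each label $i$. Each pair $\{i,j\}$ of labels gets its own coordinate. We put its two literals into $\Lambda_i$ and $\Lambda_j$ respectively if $ij\in E(\Gamma)$, and we put one of its literals into both sets otherwise. Using further coordinates, each for one label only, we make the numbers $|\Lambda_i|$ distinct, at least $e+2$ and less than $d$. Let $S_0$ be obtained from $S_1$ by adding each label $i$ as a vertex with neighborhood $I(\Lambda_i)$.

The graph $S_0$ is triangle-free, contains a pentagon, and its vertices have distinct maximal independent sets of $S_1$ as their neighborhoods in $S_1$. Hence the union of any two neighborhoods spans an edge. Moreover, the non-adjacent pairs without a common neighbor are exactly the edges of $\Gamma$. In particular, every triangle of $S_0\cup\Gamma$ lies in $\Gamma$. We regard these as ordinary graphs.

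\begin{clm}\label{rigid}
Every homomorphism $g:S_0\to S_0\cup\Gamma$ is an automorphism of $S_0$ that fixes the vertices of $\Gamma$.
\end{clm}

\begin{proof}[Proof of Claim]
Call a coordinate bad if it is mapped to an edge of $\Gamma$. If two coordinates were mapped to the same edge $ij$ of $\Gamma$, then two adjacent points would each have neighbors mapped to both $i$ and $j$. This gives a $K_4$ in $\Gamma$. So at most $e$ coordinates are bad. Points that differ in a coordinate that is not bad have distinct images, because the image of that coordinate is in no triangle.

Thus the image of each literal has degree at least $2^{d-e-1}$. Points and vertices of $\Gamma$ have degree at most $2^{d-e-2}+d+k$, so literals are mapped to literals. Hence no coordinate is bad and $g$ is injective on the points. Any two literals together are adjacent to at least $3\cdot2^{d-2}$ points, which exceeds the degree of a literal. So $g$ permutes the literals. Only points are adjacent to $d$ literals, so $g$ restricts to an automorphism of $S_1$. Finally, $g(I(\Lambda_i))$ is a maximal independent set of $S_1$, so it is the neighborhood of $g(i)$ in $S_1$. It contains $|\Lambda_i|$ literals, which forces $g(i)=i$.
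\end{proof}

Let $S$ be obtained from $S_0$ by adding $r-2$ \textit{apexes}, adjacent to each other and to all of $S_0$. We show that $S$ is a frame with one label. Property (F1) is clear. In a graph with a typing, each apex type is an independent set. The vertices with types in $S_0$ span a triangle-free graph, which the typing maps homomorphically to $S_0\cup\Gamma$.

Consider a homomorphism from $S$ to such a graph. At most two apexes can receive types in $S_0$. If one does, then $S_0$ is mapped into an independent set together with one apex type. If two do, then $S_0$ is mapped into two apex types. Both are impossible, as $S_0$ is not bipartite. So the apexes are permuted, and by Claim \ref{rigid} the types form an automorphism that fixes $V(\Gamma)$. This proves (F2).

We obtain $H$ from disjoint copies of $S[b]$ and $P$, with $b$ large, by joining each vertex of $P$ with label $i$ to the neighbors of $i$ in $S$. Let $p_i$ be the number of vertices of $P$ with label $i$. For a probability vector $\alpha$ on $V(S)$, let
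\[M(\alpha)=|\Aut(S)|\prod_{v\in V(S)}\alpha_v^b\prod_{i\in V(\Gamma)}\alpha_i^{p_i}.\]
Take a triangle-free host $G'$ for $P$ and delete the edges that do not correspond to edges of $\Gamma$. Give $S$ the weights $\alpha$, and replace each $i\in V(\Gamma)$ by the vertices of $G'$ with label $i$, with their weights multiplied by $\alpha_i$. Keep the edges of $G'$. The resulting host $G$ is $K_{r+1}$-free, and $t(H,G)\ge M(\alpha)t(P,G')$.

For uniform $\alpha$ and a suitable $G'$, this is at least $\kappa\omega^b$ with $\kappa>0$ independent of $b$. So for the upper bound we may assume that $G$ satisfies the hypotheses of Lemma \ref{typing}. Let $\alpha$ be the vector of the weights of its types. Every homomorphism $H\to G$ gives $S[b]$ the types of an automorphism. A vertex of $P$ with label $i$ can replace $i$ in $S$, so it receives type $i$. Hence $t(H,G)\le M(\alpha)\rho(P)$. We conclude that $|\Aut(H)|\,\pi(H,K_{r+1})=\rho(P)\max_\alpha M(\alpha)$, and the maximum of a monomial on the simplex is rational.
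\end{proof}

It remains to find a suitable $P$. From now on $r=2$. Let
\[A=\{1,7,16,20,23,24,25\}\]
be the group of non-zero fourth powers in $\Z_{29}$, and let $A_0=A\cup\{0\}$. The cosets of $A$ are $\pm A$ and $\pm2A$, where $2A=\{2,3,11,14,17,19,21\}$. We have
\[1+A=\{2,8,17,21,24,25,26\},\qquad 1-A=\{0,5,6,7,10,14,23\}.\]
Multiplying by the elements of $A$, we obtain the following facts.
\begin{itemize}
\item[(A1)] $A+A=\Z_{29}\setminus(-A_0)$. In particular, three elements of $A_0$ sum to zero only if all of them are zero.
\item[(A2)] Every non-zero residue is a difference of two elements of $A$ in one or two ways. The only representations of $14$ as a difference and of $8$ as a sum of two elements of $A_0$ are $1-16$ and $1+7=7+1$.
\end{itemize}

We use the labels $1,\dots,7$, arranged in three directed triangles
\[1\to2\to3\to1,\qquad3\to4\to5\to3,\qquad5\to6\to7\to5.\]
Now let $S$ be the labeled graph on the $203$ vertices $(\ell,i)$, where $\ell$ is the label and $i\in\Z_{29}$ is the \textit{index}. For each arc $\ell\to\ell'$ we join $(\ell,i)$ to $(\ell',j)$ if $j-i\in A$. We define $S^+$ in the same way with $A_0$ in place of $A$. By (A1), the edges of $S^+$ are exactly the pairs along arcs that have no common neighbor in $S$. Therefore, a typing maps every edge along an arc to an edge of $S^+$. It also follows that an automorphism of $S$ applies the same permutation to the indices of all labels. This permutation preserves the relation $j-i\in A$.

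\begin{lemma}\label{frame}
The graph $S$ is a frame. More precisely, it satisfies (F1), and every homomorphism $g:S\to S^+$ is an automorphism of $S$ or gives all vertices the same index.
\end{lemma}

\begin{proof}
The three triangles are linked by common labels, so it is enough to consider one of them, with labels $\ell\to\ell'\to\ell''$. Let $i\ne i'$. By (A1), if $j\in(i+A)\setminus(i'+A_0)$, then there is a path $(\ell,i),(\ell',j),(\ell'',j'),(\ell,i')$. By (A2), at least $14-4-1=9$ indices $j$ have this property for $(i,i')$ or for $(i',i)$. This proves (F1).

Assume that $(\ell,i)$ and $(\ell,i')$ are both mapped to index $c$. By (A1), every such path is mapped entirely to index $c$. So the set $J$ of the indices $j$ with $g(\ell',j)=(\ell',c)$ has at least $9>|A_0|$ elements. Every element of $J+A$ therefore lies in $(j+A)\setminus(j'+A_0)$ for some $j,j'\in J$. Hence the vertices of the next label with indices in $J+A$ are mapped to index $c$. Repeating this, we reach every vertex, because $29$ is a prime.

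Otherwise $g$ is a bijection. Any two vertices with label $\ell$ have a common neighbor with label $\ell'$ in $S$, hence also in $g(S)$. Let $c\in A$. By (A2), the only common neighbor with label $\ell'$ of $(\ell,j-c)$ and $(\ell,j-16c)$ in $S^+$ is $(\ell',j)$. Thus $g(S)$ contains every edge of $S$, and $g$ is an automorphism.
\end{proof}

We obtain $P=P_a$ from $S[a]$ by adding the following eight vertices.
\begin{itemize}
\item The vertices $s_1,s_2,s_3$ have label $7$ and are adjacent to $(6,0)$, $(5,8)$ and $(1,3)$.
\item The vertices $t_1,t_2,t_3$ have label $6$ and are adjacent to $(7,j)$ for all $j\in20+A$. We also join $t_k$ to $s_k$.
\item The vertices $z_1,z_2$ have label $7$ and are adjacent to $(2,10)$ and to the neighbors of $(7,1)$ in $S$.
\end{itemize}
The graph $\Gamma(P)$ consists of the three triangles and the edges $\{1,7\}$ and $\{2,7\}$, so it is $K_4$-free. Let $p=203a+8$ be the order of $P$, and let $p_\ell$ be the number of its vertices with label $\ell$. We have $\omega=29^{-203}$.

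Let $\Theta=\{0\}\cup[6,\infty)$. For $\theta\in\Theta$ and a positive vector $\beta$ indexed by $V(S)$, we put
\[L=\theta(\beta_{7,1}+\beta_{7,7})+\beta_{6,20}\beta_{7,7},\qquad
\gamma(\theta,\beta)=\begin{cases}L^3\beta_{7,1}^2&\text{if }\theta=0,\\[2pt] 108L^5/(3125\,\theta^2)&\text{if }\theta\ge6.\end{cases}\]
The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
(L-\theta y)^3y^2\le\gamma(\theta,\beta)\qquad\text{for }0\le y\le\beta_{7,1}.
\end{equation}
Let $u$ be the vector with all entries $1/29$, and let $\gamma(\theta)=\gamma(\theta,u)$. For $\beta=u$ we have $L=(58\theta+1)/29^2$, and equality holds in \eqref{amgm} for some $y=y(\theta)\le1/29$. Namely, $y(0)=1/29$ and $y(\theta)=2L/(5\theta)$ for $\theta\ge6$. We define
\[W(\theta)=|\Aut(S)|\,\omega^a\sum_{n\ge0}29^{(1-p)n}\,\gamma\Big(29^n\theta+\frac{29^n-1}{4}\Big),\]
so that
\begin{equation}\label{rec}
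W(\theta)=|\Aut(S)|\,\omega^a\gamma(\theta)+29^{1-p}W(29\theta+7).
\end{equation}

\begin{prop}\label{value}
If $a$ is large enough, then $\rho(P_a)=W(0)$.
\end{prop}

\begin{proof}
We start with the lower bound. Let $\theta_n=(29^n-1)/4$ and fix a depth $D$. The vertices with a label $\ell\le6$ are the words $w\in\Z_{29}^D$, with equal weights. The vertices with label $7$ are the pairs $(w,\sigma)$ with $\sigma\in\{1,2\}^D$. Their weights make $w$ uniform and make $\sigma_{n+1}=2$ with probability $29y(\theta_n)$, all independently.

Vertices with equal words are not adjacent. Consider two vertices whose words $w,w'$ first differ at position $l$, and let $d=w'_l-w_l$. We join them in the following cases.
\begin{itemize}
\item Their labels form an arc, from that of $w$ to that of $w'$, and $d\in A$.
\item They are $(w,\sigma)$ and a vertex with label $1$, and either $d\in A$, or $\sigma_l=1$ and $d\notin-A$.
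\item They are $(w,\sigma)$ and a vertex with label $2$, and $\sigma_l=2$ and $d\in-A$.
\end{itemize}
Assume that there is a triangle, and consider the first position $l$ where its three words do not all agree. By (A1) its labels are not one of the directed triangles, so they are $1,2,7$. Let $d_1$ and $d_2$ be the $l$th letters of the first two words minus the $l$th letter of the third. Then $d_1\notin-A$, $d_2\in-A_0$ and $d_2-d_1\in A_0$. If $d_2=0$, this forces $d_1=0$, a contradiction. Otherwise $\sigma_l=2$, so $d_1\in A_0$, and $d_1+(d_2-d_1)+(-d_2)=0$ contradicts (A1). So the host is triangle-free.

Fix a word of length $n<D$. The vertices whose words start with it span a graph containing a blow-up of $S$, in which the next letter is the index. Measure weights in units of $29^{-n}$, so that these classes have weight $1/29$. Consider the vertices with label $6$ whose words leave the fixed word earlier and which are adjacent to our vertices with label $7$. They have weight $29^n\sum_{l=1}^n7\cdot29^{-l}=\theta_n$. We call them \textit{outer}.

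Map $S[a]$ into this blow-up according to an automorphism $g$, and write $y=y(\theta_n)$. We have $10-1\in-A$, $3-7\in A$ and $3-1\notin\pm A_0$. Hence each $z_k$ can be mapped to weight $y$ of the class $g(7,1)$. Each $s_k$ can be mapped to the rest of this class, with $t_k$ outer. It can also be mapped to the class $g(7,7)$, with $t_k$ outer or in the class $g(6,20)$. These extensions have weight $(L-\theta_ny)^3y^2=\gamma(\theta_n)$. Summing over $g$, the $29^n$ words and $n<D$, we obtain the first $D$ terms of $W(0)$. Hence $\rho(P)\ge W(0)$.

For the upper bound we prove a stronger statement. Given a triangle-free host $G$, add an outer vertex with label $6$ and weight $\theta$, adjacent exactly to the vertices with label $7$. Let $\Phi_\theta(G)$ be the total weight of the homomorphisms from $P$ to the resulting graph. We claim that $\Phi_\theta(G)\le W(\theta)$ for every $\theta\in\Theta$.

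Take a counterexample $(G,\theta)$ with the fewest vertices and with optimal weights. All the weights are then positive. Only the vertices $t_k$ can be mapped to the outer vertex. So $\Phi_\theta/(1+\theta)^3$ is a convex combination of the densities of the graphs obtained from $P$ by isolating some of the $t_k$. There is an absolute constant $\kappa>0$ with $\gamma(\theta)\ge\kappa(1+\theta)^3$ on $\Theta$. Thus Lemma \ref{typing} gives a typing whose vector of weights $\alpha$ has all entries within $\delta$ of $1/29$. Here $\delta\le1/1000$ is an absolute constant chosen below. We split the homomorphisms according to Lemma \ref{frame}.

First fix a homomorphism of $S[a]$ whose types form an automorphism $g$, and let $\beta=\alpha\circ g$. The vertices $z_k$ must have type $g(7,1)$. By (A2), each $s_k$ has type $g(7,1)$ or $g(7,7)$, and each $t_k$ is outer or has type $g(6,20)$. As $1-20\notin A_0$, the vertex $t_k$ is outer if $s_k$ has type $g(7,1)$. Within this type, let $x$ and $y$ be the weights of the neighborhoods of the images of $(1,3)$ and $(2,10)$. These images are adjacent, so $x+y\le\beta_{7,1}$. By \eqref{amgm}, the extensions to $P$ have weight at most
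\[\big(\theta x+\beta_{7,7}(\theta+\beta_{6,20})\big)^3y^2\le\gamma(\theta,\beta).\]

Next assume that all the vertices of $S[a]$ receive types with index $j$. Then so do the $s_k$ and the $z_k$, as they have neighbors with labels $5$ and $6$. Each $t_k$ is outer or receives an index in $j-A_0$. Let $G_j$ be the host spanned by the types with index $j$, with normalized weights. These homomorphisms have weight at most
\[\Phi_{\theta'_j}(G_j)\prod_\ell\alpha_{\ell,j}^{p_\ell},\qquad\text{where}\quad\theta'_j=\frac{\theta+\sum_{i\in j-A}\alpha_{6,i}}{\alpha_{6,j}}\ge6.\]
By minimality, $\Phi_{\theta'_j}(G_j)\le W(\theta'_j)$. Altogether,
\begin{equation}\label{split}
\frac{\Phi_\theta(G)}{(1+\theta)^3\omega^a}\le\Psi_1(\alpha)\prod_{v\in V(S)}(29\alpha_v)^a+\Psi_2(\alpha),
\end{equation}
where
\[\Psi_1(\alpha)=\sum_{g\in\Aut(S)}\frac{\gamma(\theta,\alpha\circ g)}{(1+\theta)^3},\qquad
\Psi_2(\alpha)=\sum_{j\in\Z_{29}}\frac{W(\theta'_j)}{(1+\theta)^3\omega^a}\prod_\ell\alpha_{\ell,j}^{p_\ell}.\]
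By \eqref{rec}, the right side of \eqref{split} equals $W(\theta)/((1+\theta)^3\omega^a)$ at $\alpha=u$. So the next claim gives the desired contradiction.

\begin{clm}
The right side of \eqref{split} is at most its value at $u$.
\end{clm}

\begin{proof}[Proof of Claim]
Consider the box where all the entries of $\alpha$ are within $1/1000$ of $1/29$. We first show that the second partial derivatives of $\Psi_1$ and $\Psi_2$ are bounded there, independently of $a$ and $\theta$. For $\Psi_1$ this is clear from the formula for $\gamma$. For $k\le2$ and $x\ge6$ we have $\gamma^{(k)}(x)=O(x^{3-k})$, and termwise differentiation gives $W^{(k)}(x)=O(\omega^ax^{3-k})$. The number $\theta'_j$ has order $1+\theta$, and its first and second partial derivatives are $O(1+\theta)$. The monomials in $\Psi_2$ and their first and second partial derivatives are $O(p^228^{-p})$. This proves the bound for $\Psi_2$.

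Both functions are invariant under adding $1$ to all indices. So their gradients at $u$ are constant on each label, while the entries of $\alpha-u$ sum to zero on each label. With $\zeta=\|\alpha-u\|_2^2\le203\delta^2$, we obtain $\Psi_i(\alpha)\le\Psi_i(u)+C\zeta$ for an absolute constant $C$. From $\log(1+x)\le x-x^2/4$ for $|x|\le1/2$ we obtain $\prod_v29\alpha_v\le e^{-\zeta}$. As $\Psi_1(u)\ge\kappa$, the right side of \eqref{split} exceeds its value at $u$ by at most
\[2C\zeta-\kappa(1-e^{-a\zeta})\le2C\zeta-\frac\kappa2\min\{a\zeta,1\}.\]
This is not positive if $203\delta^2\le\kappa/(4C)$ and $a\ge4C/\kappa$.
\end{proof}

The case $\theta=0$ gives $\rho(P)\le W(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
By Proposition \ref{reduce}, it is enough to find an $a$ such that $\rho(P_a)$ is transcendental. Let $q=1/29$. For large $a$, Proposition \ref{value} gives
\[\rho(P_a)=|\Aut(S)|\,\omega^a\left(q^8+\frac{54\,q^{10}}{3125}\sum_{n\ge1}\frac{q^nf(q^n)}{(1-q^n)^2}\right),\qquad f(x)=x^{p-5}(29-27x)^5.\]
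We have $f(1)=32$ and $f'(1)=32(p-5)-2160$. Write $f(x)=32-f'(1)(1-x)+(1-x)^2f_0(x)$, where $f_0$ is a polynomial with integer coefficients. The contribution of $f_0$ is a finite sum of geometric series, so it is rational. Hence $\rho(P_a)$ is algebraic if and only if
\[32\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}-f'(1)\sum_{n\ge1}\frac{q^n}{1-q^n}\]
is algebraic. Distinct values of $a$ give distinct integers $f'(1)$. If this number were algebraic for two values of $a$, then both series would be algebraic, contradicting Theorem \ref{nest}. So $\rho(P_a)$ is transcendental for every large $a$, with at most one exception.
\end{proof}

\section{Concluding remarks}

The two kinds of behavior can be very close to each other. If $H$ is the graph in Theorem \ref{trans}, then no blow-ups of a fixed graph are asymptotically extremal for $H$. If we add one isolated edge to $H$, then Theorem \ref{finite} applies, and all the extremal graphs are blow-ups of bounded graphs. The difference shows in Claim \ref{edge}. In the iterated construction, the edges created at depth $n$ lie in a proportion of the copies that vanishes as $n$ grows.

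\smallskip

If $F$ contains $K_{r+1}$ and has chromatic number $r+1$, then $\pi(H,F)=\pi(H,K_{r+1})$ by Lemma \ref{removal}. So Theorem \ref{trans} holds for these graphs $F$ as well. We do not know whether it holds for every non-bipartite $F$, for example for $C_5$.

\smallskip

Our theorems leave open the case of connected $H$ with $3\le\chi(H)\le r$, as the graphs constructed for Theorem \ref{trans} are not $r$-colorable. It would also be interesting to know how large $m$ must be in Theorem \ref{finite}, even when $H$ is a tree and $r=2$. Our proof uses the removal lemma and gives no reasonable bound.

\end{document}
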